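\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\mdim}{\operatorname{mdim}}

\begin{document}

\title[Pointwise rotation sets on $\T^d$]{On the pointwise rotation sets of generic and of transitive homeomorphisms on the torus $\T^d$}
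\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set $E_K$ of points of $\T^d$, $d\ge2$, whose pointwise rotation set is a prescribed continuum $K$. For a $C^0$-generic conservative homeomorphism homotopic to the identity, and for all continua $K$ in its rotation set at once, we prove that $E_K$ has Hausdorff dimension $d$ if $K$ contains the mean rotation vector, and $d-1$ otherwise. In both cases it has packing dimension $d$, infinite topological pressure and upper metric mean dimension $d$. In particular, the points with wild pointwise rotation set have full Hausdorff dimension. On $\T^2$ we prove that these points are Baire residual for every transitive homeomorphism homotopic to the identity, with no further assumption. This last statement fails in every dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of a torus homeomorphism can be sorted according to the way they wind around the torus. This paper measures the resulting sets by Baire category, Hausdorff dimension, topological pressure and metric mean dimension.

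The starting point is Poincar\'e's rotation number, which is shared by all orbits of a circle homeomorphism. In higher dimension the speed of rotation depends on the orbit and need not exist. Let $\Homeo_0(\T^d)$ be the space of homeomorphisms homotopic to the identity, and let $\Homeo_{0,\lambda}(\T^d)$ consist of the \emph{conservative} ones, which preserve the Lebesgue measure $\lambda$. Let $\pi:\R^d\to\T^d$ be the projection. Given a lift $F$ of $f\in\Homeo_0(\T^d)$, write
\[
A_n(x)=A_n^F(x)=\frac{F^n(z)-z}{n},\qquad z\in\pi^{-1}(x).
\]
The \emph{rotation set} $\rho(F)$ consists of the limits of sequences $A_{n_i}(x_i)$ with $n_i\to\infty$ \cite{MZ}. The \emph{pointwise rotation set} $\rho(F,x)$ is the set of accumulation points of $(A_n(x))_{n\ge1}$, and $\rho_p(F)=\bigcup_x\rho(F,x)$. Each $\rho(F,x)$ is a continuum, that is, a non-empty compact connected set, possibly a point. The torus is therefore partitioned into the \emph{level sets}
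\[
E_K=\{x\in\T^d:\rho(F,x)=K\},\qquad K\subset\rho(F)\text{ a continuum}.
\]
We write $W(f)=E_{\rho(F)}$. When $\rho(F)$ is not a single vector, the points of $W(f)$ are called \emph{wild}.

Lima and Varandas \cite[Theorem A]{LV} state that for a generic $f\in\Homeo_{0,\lambda}(\T^2)$ the set $\rho_p(F)$ is connected, and the points with $\rho(F,x)=\rho_p(F)$ form a residual set of full topological pressure and full metric mean dimension. Two questions arise:
\begin{enumerate}
\item what is the exact size of $W(f)$, and of every other level set, for a generic conservative homeomorphism of $\T^d$?
\item how much of the genericity assumption is needed for $W(f)$ to be residual?
\end{enumerate}

The first question is essentially posed in the introduction of \cite{LV}. The generic rotation set is known to be a rational polyhedron \cite{GK,BLV}. Generic conservative homeomorphisms have the specification property \cite{GL}, so the classical theory \cite{DGS} shows that all level sets are dense and that $W(f)$ is residual. The upper metric mean dimension of the whole system equals $d$, by Lacerda and Roma\~na \cite{LR}, who build on \cite{CRV}. For the metric mean dimension of irregular sets and level sets of Birkhoff averages we refer to \cite{FO,BLR}. These results do not give Hausdorff dimensions, which are usually computed under conformality or smoothness assumptions, as in \cite{BS}. We find the Hausdorff dimension of every level set. It takes exactly two values, $d$ and $d-1$.

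For the second question, the closest results concern rotation sets in $\R^2$ with non-empty interior. A theorem of Koropecki and Tal \cite[Theorem C]{KT}, which extends work of J\"ager \cite{Ja}, implies that if $f$ is transitive then $\rho(F,x)$ contains the extreme points of $\rho(F)$ for a residual set of $x$. Llibre and MacKay \cite{LM} realize the continua in the interior of $\rho(F)$ as pointwise rotation sets, and Guih\'eneuf \cite{Gu} has related results in higher genus. We show that on $\T^2$ transitivity alone makes $W(f)$ residual, whatever the rotation set is, and that this is false in higher dimension.

The results are stated in Section~\ref{sec:state} and the background is collected in Section~\ref{sec:prelim}. Sections~\ref{sec:pressure} and~\ref{sec:hausdorff} treat generic homeomorphisms, and Section~\ref{sec:transitive} treats transitive ones. Section~\ref{sec:questions} contains some comments and open questions.

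\section{Statement of the main results}\label{sec:state}

\subsection{Level sets of generic conservative homeomorphisms on $\T^d$}

The \emph{mean rotation vector} of a lift $F$ of a conservative homeomorphism is $c(F)=\int A_1^F\,d\lambda$. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions. Pressure and metric mean dimension are recalled in Subsection~\ref{ss:pressure}.

\begin{maintheorem}\label{thm:A}
For every $d\ge2$ there is a Baire residual set $\mathfrak R\subset\Homeo_{0,\lambda}(\T^d)$ such that, for every $f\in\mathfrak R$, every lift $F$, every continuum $K\subset\rho(F)$ and every non-empty open set $U\subset\T^d$:
\begin{enumerate}
\item $\dim_H(E_K\cap U)=d$ if $c(F)\in K$, and $\dim_H(E_K\cap U)=d-1$ if $c(F)\notin K$;
\item $\dim_P(E_K\cap U)=d$;
\item $E_K$ has infinite topological pressure for every continuous potential, and $\overline{\mdim}_{E_K}(f)=\overline{\mdim}(f)=d$;
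\item if $d\le3$, then also $\underline{\mdim}_{E_K}(f)=\underline{\mdim}(f)=0$.
\end{enumerate}
Moreover, $\rho_p(F)=\rho(F)$ is a convex set with $c(F)$ in its interior, and $W(f)$ is a Baire residual set of zero volume and Hausdorff dimension $d$.
\end{maintheorem}

The case $d=2$, $K=\rho(F)$ contains \cite[Theorem A]{LV}. The estimates of pressure and mean dimension in \cite{LV} are carried out for the larger set of all points without a rotation vector, and we do not use them.

\subsection{Wild points of transitive homeomorphisms}

A homeomorphism is \emph{transitive} if it has a dense forward orbit. In dimension two this replaces both genericity and the preservation of area.

\begin{maintheorem}\label{thm:B}
Let $f\in\Homeo_0(\T^2)$ be transitive and let $F$ be a lift of $f$. Then $\rho(F,x)=\rho(F)$ for a Baire residual set of points $x\in\T^2$.
\end{maintheorem}

In particular $\rho_p(F)$ is convex. The theorem applies to every $f\in\Homeo_{0,\lambda}(\T^2)$ for which $\lambda$ is ergodic. By \cite{BC}, it also applies to $C^1$-generic conservative diffeomorphisms homotopic to the identity.

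\begin{remark}
Suppose that $f\in\Homeo_{0,\lambda}(\T^2)$ is not transitive and $\inte\rho(F)\neq\emptyset$. By \cite[Corollary E]{KT}, $f$ has a periodic open disk with bounded lifts, and all points of this disk have a rotation vector. Thus, for conservative $f$ with $\inte\rho(F)\ne\emptyset$, the set $W(f)$ is residual if and only if $f$ is transitive.
\end{remark}

The restriction on the dimension in Theorem~\ref{thm:B} is necessary.

\begin{maintheorem}\label{thm:C}
For every $d\ge3$ there is a transitive $f\in\Homeo_{0,\lambda}(\T^d)$ such that $W(f)=\emptyset$.
\end{maintheorem}

\subsection{Overview of the proofs}

Theorem~\ref{thm:A} rests on three perturbations. The first creates topological horseshoes with one expanding direction along all pseudo-orbits. It gives the lower bound $d-1$ and items (2) and (3). The second is a conjugacy which squeezes the points whose average is far from $c(F)$ into a few tiny cubes and a thin neighborhood of finitely many hyperplanes. It gives the upper bound $d-1$. The third replaces $f$ by a nearby measurable automorphism modelled on a Markov chain. For this model, the points whose averages make a tour of $K$ and then settle near $c(F)$ have positive volume, and we can spread them as evenly as we wish. A maximal inequality transfers this property to homeomorphisms, and repeating it produces measures of dimension close to $d$ on $E_K$.

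In Theorem~\ref{thm:B} we compare $f$ with pseudo-Anosov maps if $\rho(F)$ has interior. If $\rho(F)$ is a segment, a failure of the theorem produces a periodic disk or annulus, which we rule out with the triple boundary lemma of \cite{KLT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of conservative homeomorphisms}

Distances in $\R^d$ and $\T^d$ come from the maximum norm. Let $\cH$ be the space of all lifts of elements of $\Homeo_{0,\lambda}(\T^d)$, with the topology of uniform convergence. It is completely metrizable, and its residual subsets project to residual subsets. The conclusions of Theorem~\ref{thm:A} do not depend on the lift, so we work in $\cH$. Lower case letters denote the induced maps of $\T^d$, and $\omega_F$ is the modulus of continuity of $F$. The set $\cE\subset\cH$ of lifts of $\lambda$-ergodic maps is residual \cite{OU}.

If $\delta=2^{-j}$, a \emph{$\delta$-cube} is an open cube of the grid $\delta\Z^d$, or its projection to $\T^d$. These are the \emph{dyadic} cubes. A \emph{box} is a product of non-degenerate compact intervals. We need the following standard perturbations.

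\begin{lemma}\label{lem:pert}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Let $(x_i)$ and $(y_i)$ be two $N$-tuples of distinct points of $\T^d$ with $\dist(x_i,y_i)<\delta<1/4$. There is $H\in\cH$ with $\sup|H-\mathrm{id}|<\delta$ and $h(x_i)=y_i$ for all $i$. It can be supported in any neighborhood of the segments $[x_i,y_i]$.
\item[(b)] Let $B_1,\dots,B_N$ be disjoint boxes in an open cube $C$. Let $L_i$ be affine maps of determinant $1$ such that the sets $L_i(B_i)$ are disjoint and contained in $C$. Some conservative homeomorphism with compact support in $C$ agrees with $L_i$ on $B_i$ for all $i$.
\item[(c)] A measurable automorphism of $(\T^d,\lambda)$ which preserves each $\delta$-cube is a limit in measure of conservative homeomorphisms supported in the union of the $\delta$-cubes and preserving each of them.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) is due to Oxtoby and Ulam \cite{OU}; see also \cite{AP} and \cite[Lemma 2.2]{LR}. For (b), the disk theorem gives a diffeomorphism with compact support in $C$ which equals $L_i$ near $B_i$. Moser's theorem on the connected open set $C\setminus\bigcup B_i$ corrects its Jacobian. For (c), automorphisms of a cube are limits in measure of permutations of dyadic subcubes by translations \cite{AP}. By (b), such a permutation agrees with a conservative homeomorphism on slightly shrunken subcubes.
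\end{proof}

\subsection{Rotation sets and surface homeomorphisms}\label{ss:surface}

Let $B$ range over the open balls with rational center and radius which meet $\rho(F)$. Then
\begin{equation}\label{eq:Gdelta}
W(f)=\bigcap_B\bigcap_{N\ge1}\bigcup_{n\ge N}\{x:A_n(x)\in B\},
\end{equation}
so $W(f)$ is a $G_\delta$ set.

If $d=2$ then $\rho(F)$ is compact and convex, and its extreme points are rotation vectors of ergodic measures, hence of recurrent points \cite{MZ}. If $v\in\inte\rho(F)$ is rational and $q\ge1$ is minimal with $qv\in\Z^2$, then $v$ is the rotation vector of a periodic point of period $q$ \cite{Fr89}. We also use the next two results.

\begin{theorem}[Franks \cite{Fr88}, Le Calvez \cite{LC}; see \cite{Wa}]\label{thm:PB}
Consider a homeomorphism of the open annulus which is isotopic to the identity and has no wandering points, and fix a lift. If two recurrent points have rotation numbers $\alpha<\beta$, then every rational number in $(\alpha,\beta)$ is the rotation number of a periodic point.
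\end{theorem}

\begin{theorem}[Koropecki, Le Calvez and Tal {\cite[Theorem 4]{KLT}}]\label{thm:KLT}
Let $g$ be an orientation preserving homeomorphism of the sphere, and let $B$ be a closed topological disk with $g(B)\cap B=\emptyset$. If $B$ meets three pairwise disjoint invariant open topological disks, then one of these contains a wandering point.
\end{theorem}

\subsection{Shadowing and transition graphs}\label{ss:graph}

A \emph{$\delta$-pseudo-orbit} of $F$ is a sequence $(z_n)_{n\ge0}$ in $\R^d$ with $|F(z_n)-z_{n+1}|<\delta$ for all $n$. By \cite{GL}, a generic $F\in\cH$ has the \emph{shadowing property}: for every $\vep>0$ there is $\delta>0$ such that each $\delta$-pseudo-orbit stays within $\vep$ of an orbit. This is proved on the torus, and it lifts to $\R^d$ by induction on $n$ as soon as $\omega_F(\vep)+\delta+\vep<1$.

Given $F\in\cE$ and a dyadic $\delta\le1/2$, we define a finite directed graph $\mathcal G_\delta$. Its vertices are the $\delta$-cubes of $\T^d$. Its edges are the pairs $e=(C,C')$ of $\delta$-cubes of $\R^d$ with $F(C)\cap C'\ne\emptyset$, taken modulo $\Z^d$. Put $X_e=\pi(C\cap F^{-1}(C'))$ and define $\Delta(e)$ by $C'=C+\Delta(e)$. The sets $X_e$ have positive measure and partition $\T^d$ modulo a null set. By ergodicity, the graph is strongly connected.

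The \emph{mean} of a finite path is the average of $\Delta$ along it. Call a point \emph{regular} if its forward orbit avoids the faces of all dyadic cubes. Almost every point $x$ is regular. The itinerary $e_0e_1\cdots$ of such a point is a path, and
\begin{equation}\label{eq:code}
\Big|nA_n(x)-\sum_{i<n}\Delta(e_i)\Big|\le\delta .
\end{equation}
Integrating and letting $n\to\infty$ gives $\sum_e\lambda(X_e)\Delta(e)=c(F)$.

Let $L_a$ be the set of means of loops based at a vertex $a$. Its closure is convex, since loops can be concatenated. Moreover
\begin{equation}\label{eq:loops}
\rho(F)\subset\overline{L_a},
\end{equation}
because regular points are dense and any finite itinerary can be completed to a loop at $a$ by adding a bounded number of edges. We will use the following elementary observation twice.
\begin{itemize}
\item[($*$)] Suppose a path of length $n$ and mean $w$ is continued by repeating a loop $\gamma$ of mean $v$. Then the means of the longer paths tend to $v$ and stay within $C_\gamma/n$ of the segment $[w,v]$, where $C_\gamma=2\operatorname{length}(\gamma)\max|\Delta|$.
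\end{itemize}

\begin{lemma}\label{lem:pseudo}
Let $F\in\cE$, let $K\subset\rho(F)$ be a continuum, and let $z\in\R^d$ and $\delta>0$. There is a $\delta$-pseudo-orbit $(z_n)$ with $|z_0-z|<\delta$ such that the accumulation set of $(z_n/n)$ is $K$.
\end{lemma}

\begin{proof}
Take a dyadic $\delta'$ with $\delta'+\omega_F(\delta')<\delta$, and a vertex $a$ of $\mathcal G_{\delta'}$ whose closure contains $\pi(z)$. Since $K$ is connected, \eqref{eq:loops} gives loops $\gamma_j$ at $a$ whose means $v_j$ have accumulation set $K$ and satisfy $|v_{j+1}-v_j|\to0$. For $j=1,2,\dots$ in turn, repeat $\gamma_j$ until the whole path has mean within $1/j$ of $v_j$ and length larger than $jC_{\gamma_{j+1}}$. By ($*$), the means of the initial pieces of the resulting path have accumulation set $K$. Lift this path to a sequence of cubes in $\R^d$, starting next to $z$, and let $z_n$ be their centers.
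\end{proof}

\subsection{Pressure, entropy and mean dimension}\label{ss:pressure}

We use the definitions of \cite{LV}. Let $B_n(x,\vep)$ be the open ball for the Bowen distance $d_n(x,y)=\max_{0\le j<n}\dist(f^j(x),f^j(y))$. Given $Z\subset\T^d$ and a continuous function $\psi$, let $P_Z(f,\psi,\vep)$ be the infimum of the numbers $s$ for which $Z$ has countable covers by balls $B_{n_i}(x_i,\vep)$ with $\min n_i$ arbitrarily large and
\[
\sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(x_i,\vep)}\sum_{j<n_i}\psi\circ f^j\Big)
\]
arbitrarily small. The \emph{pressure} of $Z$ is $P_Z(f,\psi)=\lim_{\vep\to0}P_Z(f,\psi,\vep)$.

Put $h_Z(f,\vep)=P_Z(f,0,\vep)$. The \emph{metric mean dimensions} $\overline{\mdim}_Z(f)$ and $\underline{\mdim}_Z(f)$ are the upper and lower limits of $h_Z(f,\vep)/|\log\vep|$ as $\vep\to0$. We omit $Z$ when $Z=\T^d$. Both numbers are at most $d$, since $\T^d$ is covered by $O(\vep^{-d})$ sets of diameter less than $\vep$.

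\section{Pressure, mean dimension and packing dimension of the level sets}\label{sec:pressure}

In this section we prove items (2)--(4) of Theorem~\ref{thm:A} and the lower bound $d-1$ in item (1).

\subsection{A strong form of shadowing}

For $p\in m^{-1}\Z^d$ let $R_p$ be the closed cube with center $p$ and side $1/(2m)$. We call the last coordinate the height. A \emph{vertical segment} of $R_p$ joins its bottom face to its top face in that direction.

For $k\ge5$, let $\cS_k$ be the set of $F\in\cH$ for which there are $\delta>0$, $r\in(0,1/k)$ and an integer $m>r^{-k}$ with the following property.
\begin{quote}
For every $\delta$-pseudo-orbit $(z_n)$ there are points $w_n$ with $|w_n-z_n|\le1/k$ such that, for every choice of $p_n\in m^{-1}\Z^d$ with $|p_n-w_n|\le r$, each vertical segment of $R_{p_0}$ contains a point $z$ with $F^n(z)\in R_{p_n}$ for all $n\ge0$.
\end{quote}
Such a point satisfies
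\begin{equation}\label{eq:close}
|F^n(z)-z_n|\le3/k\quad\text{for all }n\ge0 .
\end{equation}
At each time $n$, the number of choices for $p_n$ is at least
\begin{equation}\label{eq:count}
N:=\lfloor2rm\rfloor^d\ge m^{d(1-1/k)},
\end{equation}
and the corresponding cubes project to sets at mutual distance at least $1/(2m)$.

The next proof uses the stretching of paths from \cite{KY}. Related constructions with Markovian intersections appear in \cite{GL,CRV,LR}.

\begin{proposition}\label{prop:thick}
The interior of $\cS_k$ is dense in $\cH$.
\end{proposition}

\begin{proof}
Let $F$ have the shadowing property. Take $\delta<1/4$, as small as we wish, such that its $3\delta$-pseudo-orbits are $1/k$-shadowed. Choose $r<1/k$ with $r+\omega_F(r)<\delta$, and $m>r^{-k}$. Call a pair $e=(p,q)$ of points of $m^{-1}\Z^d$ a \emph{transition} if $|F(p)-q|<\delta$. There are finitely many transitions modulo $\Z^d$, and all choices below are made $\Z^d$-periodically. Let $R_p^+$ and $R_p^-$ be the top and bottom thirds of $R_p$.

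For each transition $e=(p,q)$ choose $x_e$ in the interior of the middle third of $R_p$, and $y_e\in\inte R_q$, so that $|F(x_e)-y_e|<\delta$. We take the points $y_e$ distinct, and the points $x_e$ in a given cube at distinct heights. By Lemma~\ref{lem:pert}(a) there is $H_1\in\cH$, $\delta$-close to the identity, with $H_1F(x_e)=y_e$.

Take short disjoint segments $I_e\subset\inte R_p$, in the vertical direction and centered at $x_e$, with $H_1F(I_e)\subset\inte R_q$. Lemma~\ref{lem:pert}(b), applied to tiny cubes, gives $H_2\in\cH$ supported in the interiors of the cubes $R_q$ such that $G_0=H_2H_1F$ sends the top endpoint of $I_e$ into $\inte R_q^+$ and the bottom endpoint into $\inte R_q^-$.

Thicken the segments $I_e$ horizontally to disjoint boxes $V_e\subset R_p$. We take them so thin that $G_0$ maps $V_e$ into $\inte R_q$, and its top and bottom faces into $\inte R_q^+$ and $\inte R_q^-$. Let $S_e$ be the horizontal slab of $R_p$ which is centered at the height of $x_e$ and has the same volume as $V_e$. If the boxes are thin enough, the slabs are disjoint and lie in the middle third of $R_p$. By Lemma~\ref{lem:pert}(b) there is $H_3\in\cH$, supported in the open cubes of side $1/m$ around the points $p$, which maps each $S_e$ onto $V_e$ by an affine map with positive diagonal linear part.

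Let $S_e^\pm$ be the top and bottom faces of $S_e$. The map $G=G_0H_3$ satisfies
\begin{equation}\label{eq:open}
\sup|G-F|<2\delta,\qquad G(S_e)\subset\inte R_q,\qquad G(S_e^\pm)\subset\inte R_q^\pm
\end{equation}
for all transitions $e=(p,q)$. These conditions are open, so it remains to check that they imply $G\in\cS_k$.

A $\delta$-pseudo-orbit of $G$ is a $3\delta$-pseudo-orbit of $F$, so it is $1/k$-close to an orbit $(w_n)$ of $F$. If $|p_n-w_n|\le r$ for all $n$, then every $(p_n,p_{n+1})$ is a transition. For a transition $e=(p,q)$, any path in $R_p$ from $R_p^-$ to $R_p^+$ has a subpath in $S_e$ from $S_e^-$ to $S_e^+$. By \eqref{eq:open}, the image of this subpath lies in $R_q$ and goes from $R_q^-$ to $R_q^+$. Starting with a vertical segment of $R_{p_0}$, we obtain nested compact subsegments. Any point in their intersection has the required orbit.
\end{proof}

\subsection{Consequences for the level sets}\label{ss:conseq}

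Fix $F\in\cE\cap\bigcap_k\cS_k$, a continuum $K\subset\rho(F)$ and a non-empty open set $U$. For each $k$ let $\delta,r,m,N$ be as above, and note that $m\to\infty$ with $k$. Take the $\delta$-pseudo-orbit given by Lemma~\ref{lem:pseudo}, starting near a fixed point of $\pi^{-1}(U)$. If $k$ is large then, by \eqref{eq:close}, all the points $z$ provided by $\cS_k$ project into $E_K\cap U$. Every vertical segment of $R_{p_0}$ contains one of them. Projecting along these segments, we get
\begin{equation}\label{eq:lower}
\dim_H(E_K\cap U)\ge d-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}, item (3)]
Select $N$ admissible values of $p_n$ at each time. This associates a point of $E_K$ to each sequence in $\{1,\dots,N\}^{\mathbb N}$. Let $\vep=1/(4m)$. If two of these points lie in one ball $B_n(x,\vep)$, their sequences have the same first $n$ symbols. A cover of $E_K$ by balls $B_{n_i}(x_i,\vep)$ thus yields a cover of the sequence space by cylinders of lengths $n_i$, and hence $\sum_iN^{-n_i}\ge1$. By \eqref{eq:count},
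\[
h_{E_K}(f,\vep)\ge\log N\ge d(1-1/k)\log m .
\]
Letting $k\to\infty$ gives $\overline{\mdim}_{E_K}(f)=d$. The pressure is infinite because $P_{E_K}(f,\psi,\vep)\ge h_{E_K}(f,\vep)-\sup|\psi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, item (2)]
Fix $z\in\pi^{-1}(E_K\cap U)$ and let
\[
Y=\{y\in\R^d:\sup_{n\ge0}|F^n(y)-F^n(z)|<a\}.
\]
For small $a>0$, the compact set $\overline Y$ projects into $E_K\cap U$. Given $y\in Y$, apply the property $\cS_k$ to the orbit of $y$. For large $k$ we obtain $N$ points of $Y$ which are $1/(2m)$-separated and lie within $3/k$ of $y$. By \eqref{eq:count}, every non-empty relatively open subset of $\overline Y$ has upper box dimension $d$. A compact set with this property has packing dimension $d$, by Baire's theorem \cite[Chapter 3]{Fa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, item (4)]
Consider the set of $F\in\cH$ for which there are $\vep<1/k$ and $n\ge1$ such that $\T^d$ is covered by fewer than $\vep^{-n/k}$ sets of $d_n$-diameter less than $\vep$. This set is open and contains all maps of finite entropy. If $d\le3$ it is dense, since conservative diffeomorphisms are dense (a theorem of Oh and Sikorav, see \cite{Mu}). Covering numbers are submultiplicative in $n$, so its elements satisfy $h_{\T^d}(f,\vep)\le|\log\vep|/k$. Intersecting over $k$, we get $\underline{\mdim}(f)=0$ on a residual set.
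\end{proof}

\section{The Hausdorff dimension of the level sets}\label{sec:hausdorff}

We now complete the proof of Theorem~\ref{thm:A}. The two cases of item (1) need different arguments.

\subsection{Continua which avoid the mean rotation vector}

\begin{proposition}\label{prop:upper}
For a generic $F\in\cH$, the set $\{x:c(F)\notin\rho(F,x)\}$ has Hausdorff dimension at most $d-1$.
\end{proposition}

\begin{proof}
Put $D(F,n,t)=\{x:|A_n^F(x)-c(F)|\ge t\}$ and $s_k=d-1+1/k$. Let $\mathcal V_k$ be the set of $F$ such that, for some $n\ge k$, the set $D(F,n,1/k)$ is covered by finitely many open cubes whose sides $r_i$ satisfy $\sum r_i^{s_k}<2^{-k}$. By compactness, $\mathcal V_k$ is open.

To see that it is dense, take $F\in\cE$ and a small dyadic $\delta<1/4$. Choose a dyadic $\vep<\delta$ with $\delta^{-d}\vep^{s_k}<2^{-k-1}$. By the ergodic theorem there is $n\ge k$ such that the compact set $D=D(F,n,1/(2k))$ has measure less than $\vep^d$. Choose a dyadic $r<\vep$ such that the $r$-cubes meeting $D$ have total volume less than $\vep^d$. Inside each $\delta$-cube, choose a permutation of the $r$-cubes which sends those meeting $D$ into a single $\vep$-cube.

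Shrink every $r$-cube to the concentric closed cube of side $r-t$. By Lemma~\ref{lem:pert}(b), some $H\in\cH$ preserves each $\delta$-cube and permutes the shrunken cubes in the chosen way. It also preserves their complement, which is covered by $C_rt^{1-d}$ open cubes of side $2t$. So $h(D)$ has a cover with
\[
\sum r_i^{s_k}\le\delta^{-d}\vep^{s_k}+2^dC_r\,t^{1/k}<2^{-k},
\]
provided that $t$ is small. The map $G=HFH^{-1}$ is within $\delta+\omega_F(\delta)$ of $F$, and $|A_j^G\circ h-A_j^F|\le2\delta/j$ for all $j$. It follows that $c(G)=c(F)$ and $D(G,n,1/k)\subset h(D)$. Hence $G\in\mathcal V_k$.

Now let $F\in\bigcap_k\mathcal V_k$, with corresponding times $n_k\ge k$. If $c(F)\notin\rho(F,x)$, then $x\in D(F,n_k,1/k)$ for all large $k$. For every $j$, the set $\bigcap_{k\ge j}D(F,n_k,1/k)$ has zero $s$-dimensional Hausdorff measure for all $s>d-1$. The proposition follows.
\end{proof}

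\subsection{Continuity of the sequence of averages}

A \emph{measurable lift} is a measurable map $\Phi$ of $\R^d$ which commutes with $\Z^d$, is at bounded distance from the identity, and induces an automorphism of $(\T^d,\lambda)$. The averages $A_n^\Phi$ are defined as before.

\begin{lemma}\label{lem:max}
Let $\Phi_j$ and $\Phi$ be measurable lifts within a common distance $M$ of the identity, and assume that $\Phi$ induces an ergodic automorphism. If $A_n^{\Phi_j}\to A_n^\Phi$ in $L^1$ for each $n$, then $\sup_n|A_n^{\Phi_j}-A_n^\Phi|\to0$ in measure.
\end{lemma}

\begin{proof}
Let $c=\int A_1^\Phi\,d\lambda$ and $\vep>0$. Choose $L$ with $\int|A_L^\Phi-c|\,d\lambda<\vep^2$. The same inequality holds for $\Phi_j$ when $j$ is large. Let $\Psi$ be any of these maps and let $\tau$ be the induced automorphism. By the maximal ergodic inequality, all Birkhoff averages of $|A_L^\Psi-c|$ under $\tau$ are at most $\vep$ outside a set of measure at most $\vep$. Also
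\[
\Big|A_n^\Psi-\frac1n\sum_{i<n}A_L^\Psi\circ\tau^i\Big|\le\frac{LM}n .
\]
Hence $|A_n^{\Phi_j}-A_n^\Phi|\le4\vep$ for all $n\ge LM/\vep$, outside a set of measure at most $2\vep$. The finitely many smaller $n$ are covered by the hypothesis.
\end{proof}

Let $\cB$ be a finite family of open balls of $\R^d$ with rational centers and radii, and let $O$ be their union. For $N\ge1$ define
\begin{align*}
T_\Phi(\cB,N)&=\big\{x:\text{the closure of }\{A_n^\Phi(x):n\ge N\}\text{ is contained in }O\big\},\\
Z_\Phi(\cB,N)&=\big\{x\in T_\Phi(\cB,N):\{A_n^\Phi(x):n\ge N\}\text{ meets every ball of }\cB\big\}.
\end{align*}
These conditions are open for the uniform distance on bounded sequences. So, in the setting of Lemma~\ref{lem:max},
\begin{equation}\label{eq:lsc}
\lambda\big(Z_\Phi(\cB,N)\setminus Z_{\Phi_j}(\cB,N)\big)\to0 .
\end{equation}
We say that $\cB$ is \emph{admissible} for $F$ if some continuum $K\subset\rho(F)\cap O$ contains $c(F)$ and meets every ball of $\cB$.

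\subsection{Redistribution of mass}

For $0<s<d$ and a bounded measurable function $\psi$ on $\T^d$, put
\[
\|\psi\|_s=\sup_I\ (\operatorname{side}I)^{-s}\Big|\int_I\psi\,d\lambda\Big|,
\]
where $I$ ranges over the dyadic cubes of side at most $1$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\psi\|_s\le\|\psi\|_{L^p},\qquad p=d/(d-s).
\end{equation}
A \emph{step function} is a finite combination of indicators of dyadic cubes, with non-negative rational coefficients.

The next result is the main step. It says that mass carried by $T_F$ can be moved to $Z_F$ at almost no cost in the norm $\|\cdot\|_s$. The idea of passing through measurable automorphisms is due to Alpern \cite{AP}.

\begin{proposition}\label{prop:mass}
A generic $F\in\cE$ has the following property. Let $s\in(0,d)$ and $\eta>0$ be rational, let $\cB$ be admissible for $F$, and let $N\ge1$. If $\chi$ is a step function with
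\begin{equation}\label{eq:hyp}
\|\chi\,\one_{\T^d\setminus T_F(\cB,N)}\|_{L^p}<\eta,
\end{equation}
then there is a bounded measurable $\psi\ge0$ which vanishes outside $Z_F(\cB,N)\cap\{\chi>0\}$ and satisfies $\|\psi-\chi\|_s<\eta$.
\end{proposition}

\begin{proof}
There are countably many data $(s,\eta,\cB,N,\chi)$. Fix one, and omit $\cB$ and $N$ from the notation. Let $\mathcal U$ be the set of $F\in\cE$ for which such a $\psi$ exists. It is open in $\cE$: if $F_j\to F$, then $\psi\one_{Z_{F_j}}\to\psi$ in $L^p$ by \eqref{eq:lsc}, and we use \eqref{eq:holder}. So the boundary of $\mathcal U$ in $\cE$ is nowhere dense. It is therefore enough to show that $F\in\overline{\mathcal U}$ whenever $F\in\cE$, $\cB$ is admissible for $F$ and \eqref{eq:hyp} holds.

Write $c=c(F)$ and let $K$ be given by admissibility. Choose a point of $K$ in each ball of $\cB$. Fix $\theta>0$ so small that each ball contains the closed $4\theta$-neighborhood of its chosen point, and that $O$ contains the closed $4\theta$-neighborhood of $K$.

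\smallskip
\noindent\emph{Step 1: good cubes.}
Let $\delta<\theta$ be a small dyadic number, so that $\chi$ is constant on $\delta$-cubes. Call a $\delta$-cube \emph{good} if it contains a regular recurrent point $x$ such that
\begin{equation}\label{eq:good}
A_n(x)\to c\qquad\text{and}\qquad\dist(A_n(x),\R^d\setminus O)>2\delta\ \text{ for all }n\ge N .
\end{equation}
Almost every point of $T_F$ has these properties for all small $\delta$. Let $\chi'$ be equal to $\chi$ on the good cubes and to $0$ elsewhere. By \eqref{eq:hyp} and dominated convergence, $\|\chi-\chi'\|_{L^p}<\eta$ for all small $\delta$. Fix such a $\delta$.

\smallskip
\noindent\emph{Step 2: a Markov model.}
Consider the Markov chain on $\mathcal G_\delta$ which leaves a vertex along the edge $e$ with probability $\delta^{-d}\lambda(X_e)$. It is irreducible, and the uniform distribution on vertices is stationary since $f$ preserves $\lambda$. Let $(\Omega,\nu,S)$ be the product of the associated two-sided shift on edge paths with a Bernoulli shift. This is an ergodic automorphism of a non-atomic Lebesgue space.

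Let $\Omega_e$ be the event that the edge at time $0$ is $e$, and $\Omega_a$ the event that this edge starts at the vertex $a$. Then $\nu(\Omega_e)=\lambda(X_e)$ and $\nu(\Omega_a)=\delta^d$. Let $M_n(\omega)$ be the mean of the first $n$ edges of $\omega$. It tends to $c$ almost surely.

We claim that for each good cube $a$ there is a set $\Omega_a^*\subset\Omega_a$ of positive measure such that, if $\omega\in\Omega_a^*$, every sequence $(b_n)$ with $|b_n-M_n(\omega)|\le\delta$ satisfies the two conditions which define $Z$.

To prove this, choose $u_0,\dots,u_l\in K$ which include the chosen points, with $u_0=u_l=c$ and $|u_i-u_{i-1}|<\theta$. By \eqref{eq:loops} there are loops $\gamma_i$ at $a$ whose means are at distance less than $\theta$ from $u_i$. Choose $C_0$ such that the set
\begin{equation}\label{eq:tail}
\{\omega\in\Omega_a:|M_n(\omega)-c|\le\theta+C_0/n\text{ for all }n\ge1\}
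\end{equation}
has positive measure. Let $x\in a$ be as in \eqref{eq:good}. Follow its itinerary up to a return time $n_0\ge N$ to $a$, so large that the mean is within $\theta$ of $c$ and that $\theta n_0$ exceeds $C_0$ and all the $C_{\gamma_i}$. Then, for $i=1,\dots,l$, repeat $\gamma_i$ until the mean of the whole path is within $\theta$ of $u_i$.

Let $\Omega_a^*$ consist of the $\omega$ which begin with this finite path and continue with a path from \eqref{eq:tail}. By the Markov property it has positive measure. For $N\le n\le n_0$ we have $|b_n-A_n(x)|\le2\delta$ by \eqref{eq:code}, so $b_n\in O$. While $\gamma_i$ is being repeated, $M_n$ is within $3\theta$ of $u_i$ by ($*$). Afterwards it is within $3\theta$ of $c$. So for $n\ge n_0$ the points $b_n$ stay in the closed $4\theta$-neighborhood of $K$, and they come within $2\theta$ of every $u_i$. This proves the claim.

\smallskip
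\noindent\emph{Step 3: spreading the mass.}
Take $\beta\in(0,1)$ with $\nu(\Omega_a^*)\ge\beta\delta^d$ for all good $a$. Given a dyadic $t<\delta$, take in each $t$-cube the concentric cube of relative volume $\beta$, and let $Y$ be the union of these cubes. Put $\psi=\beta^{-1}\chi'\one_Y$. The function $\psi-\chi'$ has zero integral on every dyadic cube of side at least $t$. Hence
\[
\|\psi-\chi'\|_s\le\beta^{-1}(\sup\chi)\,t^{d-s}.
\]
By Step 1 and \eqref{eq:holder}, we can fix $t$ so small that $\|\psi-\chi\|_s<\eta$.

\smallskip
\noindent\emph{Step 4: back to the torus.}
In this step all sets are taken modulo null sets. Non-atomic Lebesgue spaces of equal mass are isomorphic. So there are isomorphisms $\Theta,\Theta':(\T^d,\lambda)\to(\Omega,\nu)$ such that
\begin{itemize}
\item $\Theta(a)=\Omega_a$ for all $a$, and $\Theta(Y\cap a)\subset\Omega_a^*$ for all good $a$;
\item $\Theta'(X_e)=\Omega_e$ for all edges $e$.
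\end{itemize}
The automorphisms $\sigma_1=\Theta'^{-1}\Theta$ and $\sigma_2=\Theta^{-1}S\Theta'f^{-1}$ preserve each $\delta$-cube. For $\sigma_2$ this holds because $f^{-1}(a)$ is the union of the $X_e$ with $e$ ending at $a$.

Lift $\sigma_1$ and $\sigma_2$ to maps $\Sigma_1$ and $\Sigma_2$ which preserve each $\delta$-cube of $\R^d$, and set $\Phi=\Sigma_2F\Sigma_1$. This measurable lift induces the ergodic automorphism $\Theta^{-1}S\Theta$. If $z$ lies in a $\delta$-cube $C$ and $\Theta(\pi(z))\in\Omega_e$, then $\Phi(z)\in C+\Delta(e)$. Consequently $|A_n^\Phi-M_n\circ\Theta|\le\delta$ for all $n$. By Step 2, $\psi$ vanishes almost everywhere outside $Z_\Phi$.

By Lemma~\ref{lem:pert}(c), each $\Sigma_i$ is a limit in measure of maps $H_{i,j}\in\cH$ which preserve the $\delta$-cubes. The operators $u\mapsto u\circ h_{i,j}$ are isometries of $L^1$, and they converge strongly to $u\mapsto u\circ\sigma_i$, as one checks on continuous functions. Put $G_j=H_{2,j}FH_{1,j}$. Writing $nA_n^{G_j}$ as the sum of the displacements of the $3n$ factors of $G_j^n$, we see that $A_n^{G_j}\to A_n^\Phi$ in $L^1$ for every $n$.

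Replace $G_j$ by an element of $\cE$ so close to it that the averages $A_1,\dots,A_j$ change by less than $1/j$. By \eqref{eq:lsc}, $\psi\one_{Z_{G_j}}\to\psi$ in $L^p$. Thus $G_j\in\mathcal U$ for large $j$. Since $\sup|G_j-F|\le\delta+\omega_F(\delta)+1/j$ and $\delta$ is arbitrarily small, we get $F\in\overline{\mathcal U}$.
\end{proof}

\subsection{Continua which contain the mean rotation vector}

The following construction is in the spirit of the sets with large intersections of \cite{Fa2}.

\begin{proposition}\label{prop:full}
Let $F$ be as in Proposition~\ref{prop:mass}, and let $K\subset\rho(F)$ be a continuum containing $c(F)$. Then $\dim_H(E_K\cap U)=d$ for every non-empty open set $U$.
\end{proposition}

\begin{proof}
Fix a rational $s\in(0,d)$ and an open cube $U_0$ with $\overline{U_0}\subset U$. Take rationals $\eta_k>0$ with $\sum_{k\ge0}\eta_k<\lambda(U_0)/4$. For $k\ge1$ let $\cB_k$ be a finite cover of $K$ by rational open balls of radius less than $1/k$, all meeting $K$, and let $O_k$ be their union. Each $\cB_k$ is admissible.

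Start with $\psi_0=\one_{U_0}$ and $N_0=0$. We construct increasing integers $N_k$, decreasing open sets $U_k$, and bounded functions $\psi_k\ge0$ such that, for $k\ge1$,
\begin{equation}\label{eq:ind}
\psi_k=0\text{ outside }U_{k-1}\cap Z_F(\cB_k,N_k),\qquad\|\psi_k-\psi_{k-1}\|_s<2\eta_{k-1}.
\end{equation}

Suppose that $N_k$ and $\psi_k$ are known, and let $N_{k+1}>N_k$ be a large integer. If $k\ge1$, let $U_k$ be the open set of $x\in U_{k-1}$ such that $\{A_n(x):N_k\le n\le N_{k+1}\}$ lies in $O_k$ and meets every ball of $\cB_k$. Every point where $\psi_k>0$ belongs to $U_k$ once $N_{k+1}$ is large. By ergodicity, almost every point belongs to $T:=T_F(\cB_{k+1},N_{k+1})$ once $N_{k+1}$ is large, because $c(F)\in O_{k+1}$. So we can fix $N_{k+1}$ with
\[
\|\psi_k-\psi_k\one_{U_k\cap T}\|_{L^p}<\eta_k/2 .
\]
Since $U_k$ is open, there is a step function $\chi$ which vanishes outside $U_k$ and satisfies $\|\chi-\psi_k\one_{U_k\cap T}\|_{L^p}<\eta_k/2$. Then \eqref{eq:hyp} holds with $\eta=\eta_k$. Proposition~\ref{prop:mass} and \eqref{eq:holder} give $\psi_{k+1}$ as in \eqref{eq:ind}.

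By \eqref{eq:ind} we have $\|\psi_k\|_s\le2$ and $\int\psi_k\,d\lambda\ge\lambda(U_0)/2$ for all $k$. So a weak$^*$ accumulation point $\mu$ of the measures $\psi_k\lambda$ is non-zero, and it gives mass $O(r^s)$ to balls of radius $r$. It is supported on $\bigcap_k\overline{U_k}$. If $x$ belongs to this intersection, the set $\{A_n(x):N_k\le n\le N_{k+1}\}$ is within Hausdorff distance $2/k$ of $K$ for every $k\ge1$. Hence $x\in E_K\cap U$. The mass distribution principle \cite[Chapter 4]{Fa} gives $\dim_H(E_K\cap U)\ge s$, and we let $s\to d$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Intersect the residual sets of Section~\ref{sec:pressure} with those of Propositions~\ref{prop:upper} and~\ref{prop:mass}. None of them depends on $K$ or $U$. Item (1) follows from \eqref{eq:lower} and Propositions~\ref{prop:upper} and~\ref{prop:full}.

Taking $K$ to be a point shows that $\rho_p(F)=\rho(F)$. By \eqref{eq:close}, sufficiently fine pseudo-orbits stay at bounded distance from orbits. So $L_a\subset\rho(F)$ for a fine grid, and $\rho(F)=\overline{L_a}$ is convex by \eqref{eq:loops}. For the same reason, if $u\in\R^d$ is small, the rotation vectors of points under $F+u$ belong to $\rho(F)$. So does their $\lambda$-average, which is $c(F)+u$. Thus $c(F)\in\inte\rho(F)$.

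Finally, $W(f)$ is dense and has dimension $d$ by item (1). It is residual by \eqref{eq:Gdelta}, and has zero volume by the ergodic theorem.
\end{proof}

\section{The set of wild points of a transitive homeomorphism}\label{sec:transitive}

This section contains the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. Theorem~\ref{thm:B} is trivial if $\rho(F)$ is a point. By convexity, two cases remain.

\subsection{Rotation sets with non-empty interior}

Let $F$ be a lift of $f\in\Homeo_0(\T^2)$, and assume that $V=\mathbb Q^2\cap\inte\rho(F)$ is non-empty. Consider the closed sets
\[
S^\pm(v,C)=\{z\in\R^2:|F^n(z)-z-nv|\le C\text{ for all }n\in\Z\text{ with }\pm n\ge0\}.
\]
The next proposition does not use transitivity. It is a $C^0$ substitute for the transverse intersections of invariant manifolds that Addas-Zanata \cite{AZ} found for diffeomorphisms. Its first step comes from \cite{LM}, and its third step adapts the global shadowing of Handel \cite{Ha} and Fathi \cite{Fat}.

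\begin{proposition}\label{prop:barrier}
For all $v,w\in V$ there is $C>0$ such that every path in $\R^2$ of diameter at least $C$ meets $S^+(v,C)\cup S^-(w,C)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a pseudo-Anosov map.}
Take a finite subset of $V$ which contains $v$ and $w$ and does not lie in a line. For each of its vectors choose one periodic orbit as in Subsection~\ref{ss:surface}, and let $Q$ be the union of these orbits. By the Nielsen--Thurston classification \cite{FLP}, $f$ is isotopic relative to $Q$ to a map $\phi$ which is periodic, reducible or pseudo-Anosov. The corresponding lift of $\phi$ agrees with $F$ on $\pi^{-1}(Q)$.

If $\phi$ were periodic, or had a periodic non-contractible simple closed curve, the rotation vectors of $Q$ would lie in a line. In the remaining reducible case, $\phi$ permutes finitely many disjoint closed disks, each containing at least two points of $Q$. Let $D$ be one of them. If $\phi^j(D)=D$, all points of $Q\cap D$ have the same rotation vector, and it lies in $j^{-1}\Z^2$. So two distinct points of $Q\cap D$ belong to one orbit, of period $q$ say, and have the form $x$ and $f^j(x)$ with $0<j<q$. Then $\phi^j(D)=D$, which contradicts the minimality of $q$. Hence $\phi$ is pseudo-Anosov relative to $Q$. Let $\Lambda>1$ be its dilatation.

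\smallskip
\noindent\emph{Step 2: the geometry of its foliations.}
The stable and unstable measured foliations of $\phi$ define a flat metric with cone angles that are multiples of a straight angle. One-pronged singularities occur only in $Q$. Every prong issuing from a point of $Q$ is an infinite ray, dense in $\T^2$ \cite{FLP}.

Give the points of $Q$ order two, and let $X$ be the universal cover of the resulting orbifold. It is a plane on which the deck group $\Gamma$ acts cocompactly. All cone angles of the lifted metric are at least a full turn. So $(X,\dist)$ is a proper CAT(0) space, and in particular geodesics are unique. The projection to $\T^2$ lifts to a map $\Pi:X\to\R^2$, which is a covering over $\R^2\setminus\pi^{-1}(Q)$. By cocompactness there is a function $\kappa$ such that
\begin{equation}\label{eq:kappa}
\dist(x,y)\le t\quad\Longrightarrow\quad|\Pi(x)-\Pi(y)|\le\kappa(t).
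\end{equation}
Choose a lift $\tilde f$ with $\Pi\tilde f=F\Pi$, and lift the isotopy to obtain $\tilde\phi$. These two maps agree on the lifts of $Q$ and induce the same automorphism of $\Gamma$. So there is $a>0$ with $\dist(\tilde f^{\pm1}(x),\tilde\phi^{\pm1}(x))\le a$ for all $x$. Put $b=a/(\Lambda-1)$.

Let $d_+(x,y)$ be the infimum, over paths from $x$ to $y$, of their measure transverse to the stable foliation. Define $d_-$ in the same way with the unstable foliation. Then $\tilde\phi$ multiplies $d_\pm$ by $\Lambda^{\pm1}$. Non-singular leaves are complete geodesics. Those crossed by the geodesic $[x,y]$ are therefore crossed only once, and they separate $x$ from $y$. It follows that $[x,y]$ realizes both infima, and
\begin{equation}\label{eq:dpm}
d_\pm\le\dist\le d_++d_- .
\end{equation}

Fix a point of $Q$ with rotation vector $v$. A \emph{stable line} with \emph{center} $p$ is the union of two stable prongs at a lift $p$ of this point. It is a complete geodesic, it separates $X$ into two sides, and $d_+$ vanishes on it. We say that it \emph{splits} a pair $(x,y)$ if $x$ and $y$ lie on different sides and $d_+(x,p),d_+(y,p)>b$. Unstable lines and their splitting are defined symmetrically, using $d_-$ and a point of $Q$ with rotation vector $w$.

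If $d_+(x,y)>2b$, then $[x,y]$ contains an arc transverse to the stable foliation whose points are at $d_+$-distance more than $b$ from both $x$ and $y$. Since prongs are dense, some stable line crosses this arc, and so splits $(x,y)$. The same holds for $d_-$. By \eqref{eq:dpm}, every pair with $\dist(x,y)=4b+1$ is split by a stable or an unstable line. Being split by a given line is an open condition, and these pairs form a compact set modulo $\Gamma$. So the center of the line can be taken within a uniform distance $r_0$ of $x$.

\smallskip
\noindent\emph{Step 3: shadowing.}
Suppose that a stable line with center $p$ splits $(x,y)$. We show that every path from $x$ to $y$ contains a point $z$ with
\begin{equation}\label{eq:shadow}
\dist(\tilde f^n(z),\tilde f^n(p))\le\dist(z,p)+(1+\Lambda)b\quad\text{for all }n\ge0 .
\end{equation}
Let $u_0$ be equal to $d_+(\cdot,p)$ on one side of the line and to $-d_+(\cdot,p)$ on the other. This function is $1$-Lipschitz. So is $u_n=\Lambda^nu_0\circ\tilde\phi^{-n}$, which is defined in the same way from the $n$-th image of the line. Hence
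\[
|u_{n+1}\circ\tilde f-\Lambda u_n|=|u_{n+1}\circ\tilde f-u_{n+1}\circ\tilde\phi|\le a .
\]
Summing a geometric series, we find that $\Lambda^{-n}u_n\circ\tilde f^n$ converges uniformly to a continuous function $u$, and that $|\Lambda^nu-u_n\circ\tilde f^n|\le b$ for all $n\ge0$.

The case $n=0$ shows that $u(x)$ and $u(y)$ have opposite signs. So the path contains a zero $z$ of $u$, and then $d_+(\tilde f^n(z),\tilde\phi^n(p))\le b$ for all $n\ge0$. The numbers $t_n=d_-(\tilde f^n(z),\tilde\phi^n(p))$ satisfy $t_{n+1}\le a+t_n/\Lambda$, whence $t_n\le\dist(z,p)+\Lambda b$. As $\tilde\phi^n(p)=\tilde f^n(p)$, inequality \eqref{eq:shadow} follows from \eqref{eq:dpm}. For unstable lines the same holds with $\tilde f^{-1}$ in place of $\tilde f$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Take a path in $\R^2\setminus\pi^{-1}(Q)$ of diameter larger than $2\kappa(4b+1)$. Lift it to $X$, and stop it when it first reaches distance $4b+1$ from its initial point. By Steps 2 and 3 it contains a point $z$, within $r_0+4b+1$ of a center $p$, which satisfies \eqref{eq:shadow} or its backward version. The point $\Pi(p)$ lifts a fixed choice of periodic point with rotation vector $v$ or $w$, respectively. By \eqref{eq:kappa}, $\Pi(z)\in S^+(v,C)\cup S^-(w,C)$ for a constant $C>2\kappa(4b+1)$ independent of the path. An arbitrary path is a uniform limit of paths avoiding $\pi^{-1}(Q)$, and the two sets are closed.
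\end{proof}

\begin{lemma}\label{lem:paths}
For every $v\in V$ there is $C>0$ such that, if a path $\gamma\subset\R^2$ contains no point with rotation vector $v$, then $\diam F^n(\gamma)<C$ for all large $n$.
\end{lemma}

\begin{proof}
Take distinct $w,w'\in V$, and let $C$ work in Proposition~\ref{prop:barrier} for both $(v,w)$ and $(v,w')$. Suppose that $\diam F^n(\gamma)\ge C$, and take a subpath of $F^n(\gamma)$ of diameter $C$. It misses $S^+(v,C)$, so it contains points $y\in S^-(w,C)$ and $y'\in S^-(w',C)$. Therefore
\[
\diam\gamma\ge|F^{-n}(y)-F^{-n}(y')|\ge n|w-w'|-3C,
\]
which bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\inte\rho(F)\ne\emptyset$]
The set $V$ is dense in $\rho(F)$. By \eqref{eq:Gdelta}, it suffices to show that the points with rotation vector $v$ are dense, for each $v\in V$. Otherwise, the complement $O$ of their closure is non-empty, open and invariant. It then contains a point $\pi(z)$ with dense forward orbit. Let $U$ be the component of $\pi^{-1}(O)$ containing $z$. By recurrence, $U$ is invariant under $G=F^q-u$ for some $q\ge1$ and $u\in\Z^2$.

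Given $j\ge1$, join $z$ to $G^j(z)$ by a path in $U$. Lemma~\ref{lem:paths} gives
\[
|G^j(F^n(z))-F^n(z)|<C\quad\text{for all large }n .
\]
The function $G^j-\mathrm{id}$ is continuous and $\Z^2$-periodic, and the orbit of $\pi(z)$ is dense. So $\sup|G^j-\mathrm{id}|\le C$ for all $j$. This forces $\rho(F)=\{u/q\}$, a contradiction.
\end{proof}

\subsection{Rotation sets which are segments}

We first record a consequence of Theorem~\ref{thm:KLT}, obtained as in the application to bounded disks in \cite{KLT}.

\begin{lemma}\label{lem:disk}
Let $g$ be an orientation preserving homeomorphism, homotopic to the identity, of the torus or of the open annulus. Let $D$ be an invariant open disk without wandering points, and let $G$ be the lift of $g$ which preserves each lift of $D$. If $y\in\overline D$ and $g^{n_j}(y)\to y$, then the sequence $G^{n_j}(\tilde y)$ is bounded for every lift $\tilde y$ of $y$.
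\end{lemma}

\begin{proof}
We may assume that $G(\tilde y)\ne\tilde y$. Take a closed disk $B$ around $\tilde y$ with $G(B)\cap B=\emptyset$. The lifts of $D$ contain no wandering point of $G$. Theorem~\ref{thm:KLT}, applied on the one-point compactification, shows that $B$ meets at most two of them. In particular $\tilde y$ lies in the closure of one lift $\tilde D$, and so does its $G$-orbit. For large $j$ there is a deck transformation $T_j$ with $G^{n_j}(\tilde y)\in T_j(\inte B)$. Then $T_j^{-1}(\tilde D)$ meets $B$, which leaves at most two possibilities for $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\rho(F)$ is a non-trivial segment]
Since $\rho(F,x)$ is connected, it suffices to show that each endpoint $v$ of $\rho(F)$ belongs to $\rho(F,x)$ for a residual set of $x$. Let $\ell$ be a linear form whose maximum on $\rho(F)$ is attained only at $v$. For $t<\ell(v)$ consider the lower semicontinuous function
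\[
\zeta(x)=\sup_{n\ge1}\,n\big(\ell(A_n(x))-t\big),
\]
and let $O$ be the set of points near which $\zeta$ is bounded above. It is open and invariant. If $O$ is empty, Baire's theorem gives $\zeta=\infty$ on a residual set, and there $\limsup\ell(A_n)\ge t$. If this holds for all rational $t<\ell(v)$, we are done. So we assume that $O\ne\emptyset$ and seek a contradiction.

The components of $\pi^{-1}(O)$ are simply connected. Indeed, $\zeta\circ\pi$ is bounded above on any Jordan curve $\gamma\subset\pi^{-1}(O)$. On the closed disk bounded by $\gamma$, each function $\ell\circ F^n$ attains its maximum on $\gamma$. So this disk also lies in $\pi^{-1}(O)$.

The set $O$ contains a dense forward orbit. Fix a component $U$ of $\pi^{-1}(O)$. As before, it is invariant under a lift $G=F^q-u$ of some power $g=f^q$. Every component has the form $F^i(U)+w$ with $0\le i<q$ and $w\in\Z^2$, and is thus $G$-invariant. Moreover
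\begin{equation}\label{eq:cover}
\T^2=\bigcup_{0\le i<q}f^i\big(\overline{\pi(U)}\big).
\end{equation}
The recurrent points of $f$ are dense and are recurrent for $g$, so $g$ has no wandering points. The fundamental group of $\pi(U)$ is the stabilizer of $U$ in $\Z^2$, and we argue according to its rank.

\smallskip
\noindent\emph{Rank $2$.} A non-compact surface has a free fundamental group, so $\pi(U)=\T^2$. Then $\zeta$ is bounded above and $\ell\le t$ on $\rho(F)$, a contradiction.

\smallskip
\noindent\emph{Rank $0$.} Here $D=\pi(U)$ is a $g$-invariant disk. Each endpoint of $\rho(F)$ is the rotation vector of a recurrent point, which we may take in $\overline D$ by \eqref{eq:cover}. By Lemma~\ref{lem:disk} both endpoints are equal to $u/q$, a contradiction.

\smallskip
\noindent\emph{Rank $1$.} Here $\pi(U)$ is an annulus whose core is a non-contractible simple closed curve. After a linear change of coordinates, the stabilizer is generated by $(1,0)$. The set $U$ contains a lift of the core and misses its translates by $(0,\pm1)$, so it lies in a horizontal strip.

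Let $\hat g$ be the map induced by $G$ on $\mathbb A=(\R/\Z)\times\R$, and let $\hat U\subset\mathbb A$ be the projection of $U$. It is a relatively compact invariant annulus. The components of $\pi^{-1}(O)$ project to invariant annuli with dense union, and on each of them $\hat g$ is conjugate to the restriction of $g$ to an open set. So $\hat g$ has no wandering points.

By \eqref{eq:cover}, every point of $\mathbb A$ is sent into the closure of $\hat U$ by the map induced by some $F^{-i}+w$. These maps commute with $\hat g$ and preserve rotation vectors. Hence $\rho(G)=[\alpha,\beta]\times\{0\}$ with $\alpha<\beta$, and both endpoints are realized in the compact invariant closure of $\hat U$. Being extreme, they are realized there by ergodic measures, and so by recurrent points of $\hat g$.

By Theorem~\ref{thm:PB}, each rational number in $(\alpha,\beta)$ is the rotation number of a periodic point, which again can be taken in the closure of $\hat U$. For infinitely many of these numbers, the rotation vector of the point under $F$ satisfies $\ell>t$. Such points do not project into $O$, so they lie in $\partial\hat U$.

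We finish by showing that periodic points on the same side of $\partial\hat U$ have the same rotation number; compare \cite{FL} for area preserving maps. Add the two ends to $\mathbb A$ to obtain a sphere. The complement of $\hat U$ has two components, each containing one end. One component $Y$ contains periodic points $y_1,y_2\in\partial\hat U$ with different rotation numbers. Identify the sphere with $\hat{\mathbb C}$, so that $0$ is the end in $Y$ and $\infty$ is the other end. Then $D=\hat{\mathbb C}\setminus Y$ is an invariant open disk without wandering points, $\infty\in D$, and $y_1,y_2\in\partial D$.

Let $h$ be a power of $\hat g$ fixing $y_1$ and $y_2$, and let $(h_\tau)_{0\le\tau\le1}$ be an isotopy from the identity to $h$ which fixes $0$ and $\infty$. For distinct fixed points $y,y'\in\mathbb C$ of $h$, let $\operatorname{lk}(y,y')$ be the winding number around $0$ of the loop $\tau\mapsto h_\tau(y)-h_\tau(y')$. It is symmetric in $y$ and $y'$. Since the rotation numbers differ,
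\begin{equation}\label{eq:lk}
\operatorname{lk}(y_1,0)\ne\operatorname{lk}(y_2,0).
\end{equation}
On the annulus $\mathbb A'=\hat{\mathbb C}\setminus\{0,y_2\}$, which contains $D$, put
\[
\xi_\tau(y)=\frac{h_\tau(y)-h_\tau(y_2)}{h_\tau(y)},\qquad\xi_\tau(\infty)=1 .
\]
Each $\xi_\tau$ is a homeomorphism from $\mathbb A'$ onto $\mathbb C\setminus\{0\}$, and $\xi_0^{-1}\xi_\tau$ is an isotopy of $\mathbb A'$ from the identity to $h$. The associated lift of $h$ fixes the lifts of $\infty$, so it preserves the lifts of $D$. It moves the lifts of $y_1$ by $\operatorname{lk}(y_1,y_2)-\operatorname{lk}(y_1,0)$ times a generator of the deck group. By Lemma~\ref{lem:disk}, this integer is zero. Exchanging $y_1$ and $y_2$, we obtain
\[
\operatorname{lk}(y_1,0)=\operatorname{lk}(y_1,y_2)=\operatorname{lk}(y_2,0).
\]
This contradicts \eqref{eq:lk} and completes the proof of Theorem~\ref{thm:B}.
\end{proof}

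\subsection{Proof of Theorem~\ref{thm:C}}

Let $x,y,t$ be the first three coordinates of $\R^d$. Put $\alpha=\sin^2(\pi y)$, and let $F_0\in\cH$ be the time-one map of the divergence-free vector field $\alpha\,\partial_x+\cos(2\pi x)\,\partial_t$. On the open set $U=\{y\notin\Z\}$ it preserves the two functions
\[
I_1=\frac1\alpha\qquad\text{and}\qquad I_2=t-\frac{\sin(2\pi x)}{2\pi\alpha}.
\]
Let $\mathcal X_0$ be the set of $G\in\cH$ which agree with $F_0$ near $\{y\in\Z\}$ and satisfy $\sup_U|I_i\circ G-I_i|<1/4$ for $i=1,2$. Its closure $\mathcal X$ in $\cH$ is a non-empty Baire space.

Every $G\in\mathcal X$ agrees with $F_0$ on $\{y\in\Z\}$. There each point has a rotation vector, whose third coordinate is $\cos(2\pi x)$. So $\rho(G)$ contains vectors with third coordinate $1$ and $-1$, and none of these points is wild. If $z\in U$, then $|I_i(G^n(z))|\le|I_i(z)|+n/4$. Since $|t|\le I_1+|I_2|$, all vectors in the pointwise rotation set of $z$ have third coordinate in $[-1/2,1/2]$. Thus $W(g)=\emptyset$ for all $G\in\mathcal X$.

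It remains to find a transitive element of $\mathcal X$, and we follow the classical argument of Oxtoby (see \cite{AP}). Let $V,V'\subset\T^d$ be non-empty and open, and let $G\in\mathcal X_0$. Choose $a>0$ so that the slab $M=\{a<y<1-a\}\subset\T^d$ meets $V$ and $V'$, and $g=f_0$ outside $M$. Then $M$ is connected and invariant, and recurrent points are dense in it. So for every $\delta<a$ there is a finite $\delta$-pseudo-orbit $x_0,\dots,x_n$ in $M$ from $V$ to $V'$, with $n\ge1$. We may take its points distinct.

Lemma~\ref{lem:pert}(a) gives $H\in\cH$, $\delta$-close to the identity and supported in the lift of $M$, with $h(g(x_i))=x_{i+1}$ for $i<n$. The functions $I_1$ and $I_2$ are uniformly continuous on the lift of $M$, so $HG\in\mathcal X_0$ if $\delta$ is small. Hence the maps with a forward orbit going from $V$ to $V'$ form an open and dense subset of $\mathcal X$. Letting $V$ and $V'$ range over a countable basis, we conclude that a generic element of $\mathcal X$ is transitive. \qed

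\section{Some comments and further questions}\label{sec:questions}

Theorem~\ref{thm:B} removes genericity from the Baire category part of \cite[Theorem A]{LV}. The part on pressure is of a different nature, because it forces infinite entropy. Suppose that $f$ has finite topological entropy $h$ and that $\rho(F)$ is not a point. Take an affine function $\ell$ with minimum $0$ and maximum $1$ on $\rho(F)$, and put $\psi=t\,\ell\circ A_1$ with $t>0$. By the variational principle, $P_{\T^d}(f,\psi)\ge t$. On the other hand, each wild point lies in $\{\ell\circ A_n\le1/2\}$ for infinitely many $n$. For fixed $\vep$ and large $n$, this set is covered by at most $e^{n(h+1)}$ balls $B_n(x,\vep)$ centered in it. Hence $P_{W(f)}(f,\psi)\le h+1+t/2$, which is less than $t$ when $t$ is large.

The restriction $d\le3$ in item (4) of Theorem~\ref{thm:A} is used only to approximate conservative homeomorphisms by maps of finite entropy. We have not determined the generic lower metric mean dimension for $d\ge4$.

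Finally, one can prescribe the accumulation set of the empirical measures of a point, and not only its pointwise rotation set. We do not know whether the resulting sets generically have Hausdorff dimension $d$ or $d-1$, according to whether $\lambda$ is one of the prescribed measures. Our proof of \eqref{eq:lower} does not cover this case, since it relies on the fact that shadowing at a fixed scale does not change rotation vectors.

\end{document}
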